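\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\Ot}{\widetilde O}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Testing Bipartiteness of Segment Intersection Graphs\\ with Short Witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eppstein showed that, for $n$ line segments in the plane, $O(n\log n)$ time suffices to find either a two-coloring of the intersection graph or an odd cycle. His cycle may be much longer than necessary. We show that a nearly shortest odd cycle can also be found in near-linear time. If the shortest odd cycle has length $\ell$, we find one of length at most $(1+\eps)\ell+2$ in time $\eps^{-3}n\log^{O(1)}n$, with high probability. Its length is exactly $\ell$ whenever the graph has no shorter even cycle. The exact case rests on two further results. We find a triangle in a segment intersection graph in deterministic time $n\log^{O(1)}n$, improving Chan's $O(n^{1.408})$ bound. We also find a shortest cycle in randomized time $n\log^{O(1)}n$, improving the $O(n^{1.483})$ bound of Chan and Yu.
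\end{abstract}

\section{Introduction}

Suppose that a set of line segments cannot be split into two layers, each free of crossings. How small an explanation of this fact can we find, and how quickly? Any explanation contains an odd cycle of the \emph{intersection graph}, the graph whose vertices are the segments and whose edges are the crossing pairs. This graph may have quadratically many edges. Nevertheless, Eppstein~\cite{Epp} gave an $O(n\log n)$ time sweep that returns a two-coloring or an odd cycle. The sweep stops at the first conflict it meets, so it may report a cycle through nearly all of the segments even when three of them cross pairwise.

The length of the witness matters in the application that motivated Eppstein's work, in which a person or a search heuristic moves the vertices of a straight-line drawing until its edges fit into two planar layers. A short odd cycle identifies a few edges, at least one of which must move. The shortest possible witness, three pairwise crossing edges, is also the obstruction that defines quasi-planar drawings.

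Short cycles have so far been much more expensive to find than arbitrary odd cycles. The best bound known for finding a triangle in a segment intersection graph is $O(n^{1.408})$, obtained by Chan~\cite{Chan} through a reduction to triangle detection in general sparse graphs. Chan also observed that two neighboring problems appear to need about $n^{4/3}$ time. For boxes in three dimensions the problem is as hard as it is for sparse graphs, and finding a triangle with one segment from each of three given sets is as hard as Hopcroft's point-line incidence problem. We show that the uncolored problem for segments has no such barrier, and neither does the search for short cycles in general.

Throughout, $S$ is a set of $n$ segments and $G$ is its intersection graph. The \emph{girth} of $G$ is the length of a shortest cycle, and the \emph{odd girth} is the length of a shortest odd cycle. As in~\cite{Epp}, we use the real RAM and assume general position: no segment is vertical or contains an endpoint of another, no three are concurrent, and all endpoints and crossings have different $x$-coordinates. The notation $\Ot$ hides factors of $\log^{O(1)}n$. An event has \emph{high probability} if it fails with probability at most $n^{-c}$, for a constant $c$ of our choice. We write $N(v)$ and $N[v]$ for open and closed neighborhoods, and $B_H(Z,r)$ for the set of vertices within distance $r$ of $Z$ in a graph $H$.

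\section{New Results}

We prove the following.

\begin{itemize}
\item Our main result (Theorem~\ref{thm:main}) strengthens the witness in Eppstein's theorem for segments. If $G$ is bipartite, a two-coloring is still returned in $O(n\log n)$ time. If $G$ has odd girth $\ell$, then in time $\Ot(n/\eps^3)$ we return an odd cycle whose length is, with high probability, at most $(1+\eps)\ell+2$, and is exactly $\ell$ if $\ell$ is also the girth.

\item We find a triangle in $G$, or report that none exists, in deterministic time $O(n\log^{10}n)$ (Theorem~\ref{thm:triangle}). The previous bound was $O(n^{1.408})$~\cite{Chan}.

\item We find a shortest cycle of $G$ in time $\Ot(n)$, with high probability (Theorem~\ref{thm:girth}). The previous bounds were $\Ot(n^{3/2})$~\cite{Chan} and, recently, $O(n^{1.483})$ expected time~\cite{ChanYu}.
\end{itemize}

All three running times are optimal up to polylogarithmic factors for fixed $\eps$, and we have not tried to minimize those factors. We do not obtain the exact odd girth in every case. The randomized algorithms are Monte Carlo: a reported cycle is always a cycle, but its length guarantee may fail with small probability. We do not treat the polygons and balls that are also considered in~\cite{Epp}.

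In other related work, Chan~\cite{Chan} finds a 4-cycle among segments in $\Ot(n)$ time, and a cycle of any fixed odd length $k$ in $O(n^{2-2/(k+1)})$ time. The girth can be computed in linear time for planar graphs~\cite{ChangLu} and in $O(n\log n)$ time for disk graphs~\cite{Kaplan}. We know of no earlier near-linear algorithm that guarantees anything about the length of an odd cycle among segments. Our proofs use several established techniques, which we credit where they appear.

\section{Bicliques and Colors}

A \emph{biclique} is a pair of nonempty sets of segments, its \emph{sides}, such that every member of one side crosses every member of the other. We begin by covering the edges of $G$ with bicliques. The construction is the hereditary segment tree of Chazelle et al.~\cite{CEGS}; for the use of such covers in segment graphs see~\cite{Chan,CardYud}. We give the details because the next section depends on them.

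Draw a vertical line through every endpoint, and build a balanced binary tree whose leaves are the slabs between consecutive lines. Each node represents the union $\sigma$ of the slabs below it. A segment is \emph{active} at $\sigma$ if it meets the interior of $\sigma$ and does not span the parent of $\sigma$. It is \emph{long} at $\sigma$ if it is active there and spans $\sigma$. Every segment is active at $O(\log n)$ nodes.

Two long segments cross in $\sigma$ exactly when they meet the two walls of $\sigma$ in opposite orders. A permutation either has a decreasing subsequence of length three or splits greedily into two increasing subsequences. So we either find a triangle or divide the long segments into two \emph{lists}, each of which is free of crossings inside $\sigma$ and is ordered from bottom to top.

Inside $\sigma$, an active segment crosses an interval of each list, and it does so either entirely upward or entirely downward. Build a balanced tree on each list, and call the interval of the list below a tree node a \emph{block}. By binary search, express the interval crossed by each active segment as a union of $O(\log n)$ blocks. For each block $X$ and each of the two directions, form the biclique $(X,Y)$, where $Y$ consists of the active segments that use $X$ in that direction. Discard it if $Y$ is empty.

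\begin{lemma}\label{lem:cover}
In time $O(n\log^3 n)$ we can either find a triangle or construct the bicliques above. In the second case every edge of $G$ belongs to one of the bicliques, every segment belongs to $O(\log^2 n)$ of them, and every side is an independent set.
\end{lemma}

\begin{proof}
A crossing lies in a leaf slab spanned by both of its segments. At the highest ancestor spanned by either segment, one of the two is long and the other is active, so their edge is covered. A segment belongs to $O(\log n)$ bicliques at each node where it is active. Finally, we test each side for a crossing by a plane sweep~\cite{SH}. A crossing pair forms a triangle with any member of the opposite side.
\end{proof}

The construction works equally well when several endpoints share an $x$-coordinate. We will therefore also apply it to segments clipped at a vertical line.

\begin{lemma}\label{lem:ops}
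Given these bicliques, and after $O(n\log^5 n)$ preprocessing time:
\begin{enumerate}
\item[(a)] We can find a common neighbor of two given segments, if there is one, in time $O(\log^5 n)$.
\item[(b)] For any $U\subseteq S$, we can perform a multi-source breadth first search of $G[U]$, or of its bipartite double cover, in time $\Ot(|U|)$. The same total time suffices for a sequence of depth-limited searches of $G[U]$, each of which deletes the vertices it reaches.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), each segment $w$ enters every ordered pair of sides that contain it into a dictionary, with value $w$. To answer a query $u,v$, look up the $O(\log^4 n)$ pairs formed by a side opposite to $u$ and a side opposite to $v$.

For (b), restrict the sides to $U$. When a vertex is expanded, scan those sides opposite to it that have not been scanned before. A scan reaches all remaining members of the side, so it never has to be repeated. In the double cover, use two copies of each biclique.
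\end{proof}

We also need a coloring with few colors. Triangle-free segment graphs have unbounded chromatic number~\cite{Pawlik}, but $O(\log n)$ colors always suffice~\cite{McG}. The following weaker bound is easy to achieve quickly, by recursive separation in the style of Fox and Pach~\cite{FPcolor}.

\begin{lemma}\label{lem:color}
In time $O(n\log^5 n)$ we can find either a triangle or a proper coloring of $G$ with $O(\log^3 n)$ colors.
\end{lemma}

\begin{proof}
First consider $m\ge2$ segments that lie on one side of a vertical line and each have an endpoint on it. Number them $1,\dots,m$ along the line, and let the \emph{span} of an edge $st$ with $s<t$ be $t-s$. The segments $s$ and $t$ enclose a triangular region together with the line. Hence, once $N(s)\cup N(t)$ is removed, no segment numbered between $s$ and $t$ crosses a segment numbered outside that range.

If some edge has span greater than $m/2$, choose such an edge $st$ of minimum span and remove $N(s)\cup N(t)$. The remaining segments numbered outside $[s,t]$ form one group, and we call the other remaining segments \emph{inner}. If there is no such edge, all segments are inner. In both cases, edges between inner segments have span at most $m/2$.

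Next, among edges $s't'$ between inner segments with $s'\le m/2<t'$, choose one of maximum span and remove $N(s')\cup N(t')$. The remaining inner segments form three groups: those before $s'$, those between $s'$ and $t'$, and those after $t'$. By maximality, no edge joins the first group to the last. If no edge $s't'$ exists, simply divide the inner segments at $m/2$.

We now have groups of size at most $\lceil m/2\rceil$, with no edges between different groups. The removed segments form at most four neighborhoods. A sweep shows each neighborhood to be independent or yields a triangle. We spend four colors on these neighborhoods and color the groups recursively from a shared palette, using $O(\log m)$ colors altogether. To find the two edges, apply Lemma~\ref{lem:cover}, sort each side by number, and use binary search. The whole recursion takes time $O(m\log^4 m)$.

For general segments, choose a vertical line with half of the endpoints on each side. Color the left parts and the right parts of the segments that cross it as above, and give each such segment its pair of colors. Then recurse on the segments entirely to the left and those entirely to the right, again with a shared palette. There are $O(\log n)$ levels, each using $O(\log^2 n)$ colors.
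\end{proof}

\section{Triangles}

By Lemma~\ref{lem:ops}(a), we can quickly decide whether a given edge lies in a triangle. The difficulty is that a biclique with sides of sizes $k$ and $m$ has $km$ edges. We show that $\Ot(k+m)$ of them suffice. We first test the boundary of the grid that the biclique forms, and then follow a few monotone paths through the grid.

Consider a biclique $(X,Y)$ built at $\sigma$. Between two consecutive members of the block $X$, the members of $Y$ are disjoint chords of a trapezoid. So all members of $X$ meet $Y$ in the same order, and all members of $Y$ meet $X$ in the same order. Since all the crossings have the same direction, we may rename the sides
\[
B=\{b_1,\dots,b_k\}\qquad\text{and}\qquad C=\{c_1,\dots,c_m\}
\]
so that every member of $B$ has smaller slope than every member of $C$. We number them so that, from left to right, each member of $B$ meets $c_1,\dots,c_m$ and each member of $C$ meets $b_k,\dots,b_1$.

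Call $b_1,b_k,c_1,c_m$ the \emph{extreme} members. When $k,m\ge2$ they bound a closed convex quadrilateral, the \emph{grid}. The grid lies in the interior of $\sigma$, between the extreme members of $X$. It contains the part of each member that runs from its first to its last crossing in the biclique.

The \emph{boundary test} asks, in every biclique, for a common neighbor of each pair $b_i,c_j$ in which at least one segment is extreme.

\begin{lemma}\label{lem:boundary}
Suppose that the boundary test finds no triangle. If $a,b,c$ form a triangle, and $b\in B$ and $c\in C$ for one of the bicliques, then neither $b$ nor $c$ is extreme, and $a$ is disjoint from the grid of that biclique.
\end{lemma}

\begin{proof}
The sides are independent, so $a\notin B\cup C$. If $a$ crossed an extreme member $e$ of $B$, the tested pair $e,c$ would have $a$ as a common neighbor. The same holds for extreme members of $C$. So $b$ and $c$ are not extreme, and $a$ avoids the boundary of the grid.

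Suppose that $a$ lies inside the grid. Let $\sigma$ and $X$ be the slab and block of the biclique. Let $x$ be whichever of $b,c$ belongs to $X$, and let $y$ be the other. Since $a$ lies inside $\sigma$, it is active there, and it crosses $x$ there. Hence some biclique $(X',Y')$, built at $\sigma$ from the list that contains $X$, has $x\in X'$ and $a\in Y'$.

Let $x'$ be an extreme member of $X'$. It crosses $a$ at a point of the grid, so in the list it lies between the extreme members of $X$. Thus $x'\in X$, and $x'$ crosses $y$. The tested pair $x',a$ then has the common neighbor $y$, a contradiction.
\end{proof}

Now fix a color class $A$ from Lemma~\ref{lem:color}. Its segments are disjoint, so they have a total order $\prec$ in which $a'\prec a$ whenever some vertical line meets $a'$ below $a$. Such an order can be computed in $O(n\log n)$ time~\cite{GY}.

Within a biclique, define the \emph{tail} of $b\in B$ to be the part of $b$ strictly left of its crossing with $c_1$. Define the tail of $c\in C$ to be the part of $c$ strictly right of its crossing with $b_1$. Let $\mu(s)$ be the $\prec$-largest member of $A$ that crosses the tail of $s$, or $-\infty$ if none does.

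We can evaluate $\mu(s)$ in time $O(\log^3 n)$. In each of the $O(\log^2 n)$ bicliques that contain $s$, the members of the opposite side that cross the given tail form a prefix or a suffix of that side. We find it by binary search and look up a precomputed prefix or suffix maximum.

The \emph{staircase test} for $A$ and $(B,C)$ begins with $i=j=1$ and repeats the following step as long as $i\le k$ and $j\le m$:
\begin{quote}
If $b_i$ and $c_j$ have a common neighbor, report a triangle. Otherwise, increase $j$ by one if $\mu(c_j)\prec\mu(b_i)$, and increase $i$ by one if not.
\end{quote}

Three pairwise crossing segments enclose a geometric triangle. Name its corners $p,q,r$ from left to right, and say that it \emph{points down} if $q$ lies below $pr$.

\begin{lemma}\label{lem:staircase}
Suppose that the boundary test finds no triangle and that some triangle points down. Then some staircase test finds a triangle.
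\end{lemma}

\begin{proof}
Let $T$ be a triangle that points down, and let $a$, $b$, $c$ be the segments containing its sides $pr$, $pq$, $qr$ respectively. Take the color class $A$ containing $a$, and a biclique covering the edge $bc$. The slope of $b$ is smaller than that of $c$, so $b=b_{i^*}$ and $c=c_{j^*}$ for some $i^*,j^*$.

The grid contains $q$, but by Lemma~\ref{lem:boundary} it contains neither $p$ nor $r$. So $p$ is on the tail of $b$ and $r$ is on the tail of $c$. Consequently
\[
a\preceq\mu(b)\qquad\text{and}\qquad a\preceq\mu(c).
\]
We claim that the test maintains $i\le i^*$ and $j\le j^*$ until it reports a triangle. It must then report one, at $(i^*,j^*)$ if not earlier. Only two cases need checking, and in both we may assume that $b_i$ and $c_j$ have no common neighbor.

Suppose that $i=i^*$ and $j<j^*$. Then $c_j$ crosses $b$ between $p$ and $q$, and as it continues to the right it enters $T$. It cannot cross $b$ a second time. It does not cross $c$, because $C$ is independent. It does not cross $a$, because $a$ would then be a common neighbor of $b_i$ and $c_j$. So the rest of $c_j$, which includes its tail, is interior to $T$ and therefore lies below $a$. Every member of $A$ that crosses this tail thus precedes $a$. Hence $\mu(c_j)\prec a\preceq\mu(b_i)$, and the test increases $j$.

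Suppose instead that $j=j^*$ and $i<i^*$. Then $b_i$ crosses $c$ between $q$ and $r$, and as it continues to the left it enters $T$. For the same three reasons it cannot leave $T$, so its tail lies below $a$. Hence $\mu(b_i)\prec a\preceq\mu(c_j)$, and the test increases $i$.
\end{proof}

\begin{theorem}\label{thm:triangle}
Given $n$ line segments in the plane, we can find three that cross pairwise, or determine that there are none, in deterministic time $O(n\log^{10}n)$.
\end{theorem}

\begin{proof}
Apply Lemmas~\ref{lem:cover}--\ref{lem:color}. Run the boundary test, and then run the staircase test for every biclique and every color. Repeat the whole procedure for the reflection of $S$ in the $x$-axis. Any triangle points down in one of the two inputs, so correctness follows from Lemma~\ref{lem:staircase}. The bicliques have total size $O(n\log^2 n)$, there are $O(\log^3 n)$ colors, and each step takes time $O(\log^5 n)$.
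\end{proof}

\section{Covering Short Cycles by Few Searches}

From now on we assume that $G$ has no triangle, so that Lemma~\ref{lem:ops}(b) is available. A breadth first search from a vertex near an odd cycle reveals an odd cycle that is only slightly longer. Our aim is to choose a family of searches, of small total size, such that any given cycle lies close to the source of one of them.

For planar graphs one does this by placing sources along shortest path separators~\cite{LT,Thorup}. For intersection graphs the separator must also include the neighbors of the paths; see~\cite{HHZ,CCTZ,BJL} for results of this kind. We do not claim the following existence statement as new, but we include a short proof.

\begin{lemma}\label{lem:separator}
Let $H$ be a connected intersection graph of $m$ segments, and let $r$ be one of them. There are three shortest paths starting at $r$ such that removing their closed neighborhoods leaves no component with more than $m/2$ vertices.
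\end{lemma}

\begin{proof}
Assume $m\ge2$. View the arrangement as a plane graph whose vertices are the endpoints and crossings, and add curved edges to obtain a triangulation of the sphere. For each vertex $x$ of the triangulation, choose a shortest path $P_x$ in $H$ from $r$ to a segment through $x$. Choose also a walk $\gamma_x$ in the arrangement, from a fixed endpoint of $r$ to $x$, that stays on the segments of $P_x$.

For an edge $e=xy$ of the triangulation, let $Z_e=\gamma_x+e+\gamma_y$, where edges are added modulo two. Then $Z_e$ is the boundary of exactly two sets of faces, which are complementary. Any segment that meets $e$ passes through $x$ or $y$. So any segment that meets $\gamma_x$, $e$ or $\gamma_y$ belongs to $N[P_x\cup P_y]$.

Suppose that the lemma is false. Then for each face $\tau=xyz$, the graph $H-N[P_x\cup P_y\cup P_z]$ has a component $K_\tau$ with more than $m/2$ vertices. The union of the segments of $K_\tau$ is connected. It avoids the closed face $\tau$, and it avoids $Z_e$ for each edge $e$ of $\tau$. If faces $\tau$ and $\tau'$ share the edge $e$, then $K_\tau$ and $K_{\tau'}$ have a vertex in common, and so they lie on the same side of $Z_e$. Let $D_e$ be the set of faces on the other side.

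Let $e,f,g$ be the edges of a face $\tau$. The sum $D_e+D_f+D_g$ modulo two has boundary $e+f+g$, and it does not cover $K_\tau$. It therefore equals $\{\tau\}$. Now add these equations over all faces $\tau$. Each $D_e$ occurs twice, so the left side is empty, whereas the right side is the set of all faces. This is a contradiction.
\end{proof}

We cannot afford to construct the arrangement used in this proof. Instead we find a substitute for the separator using breadth first search alone. The method is iterative reweighting~\cite{Clarkson,BG}, with short paths between random vertices serving as the constraints.

\begin{lemma}\label{lem:find}
Let $H$ be an induced subgraph of $G$ with $m$ vertices and radius at most $\Delta$. Let $j\ge0$ be an integer, let $\rho=2j+1$, and let $k=3(\lfloor\Delta/(j+1)\rfloor+1)$. In time $\Ot(k^3m)$ we can find a set $Z$ of $O(k^3\log^2 n)$ vertices of $H$ such that, with high probability, every ball of radius $\Delta$ in the graph $H'=H-B_H(Z,\rho)$ has at most $3m/4$ vertices.
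\end{lemma}

\begin{proof}
The \emph{portals} of a path are its first vertex and every $(j+1)$st vertex thereafter. Every vertex of the path is within distance $j$ of a portal, and a path of length at most $2\Delta$ has at most $k$ portals.

Start with $Z$ empty and with every vertex of weight one. For a sufficiently large constant $c$, perform $t=\lceil ck\ln n\rceil$ rounds of the following two steps.
\begin{enumerate}
\item Draw $\lceil ck^2\ln n\rceil$ vertices of $H$ independently, with probabilities proportional to their weights. Add them to $Z$ and update $H'$.
\item Choose vertices $u,v$ of $H$ uniformly and independently. If they are joined in $H'$ by a path of length at most $2\Delta$, find such a path $P$, let $\Pi$ be its set of portals, and double the weight of every vertex in $B_H(\Pi,\rho)$.
\end{enumerate}
The bounds on the time and on $|Z|$ follow from Lemma~\ref{lem:ops}(b).

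We first bound the total weight. Put $\eta=1/(20k)$. There are at most $(n+1)^k$ sets $\Pi$ of at most $k$ vertices. By a union bound, with high probability the sample of each round hits every set $B_H(\Pi,\rho)$ that holds at least an $\eta$ fraction of the current weight. The set doubled in step~2 is not hit, because its portals lie in $H'$. So the final total weight is at most $m(1+\eta)^t\le me^{t/(20k)}$.

Next, apply Lemma~\ref{lem:separator} with $r$ a center of $H$. Let $X$ be the union of the closed neighborhoods of the three paths, and let $Z^*$ be the set of their portals. Then $|Z^*|\le k$ and $X\subseteq B_H(Z^*,j+1)$. Call a round \emph{successful} if it finds a path $P$ and this path meets $X$. In a successful round some member of $Z^*$ is within distance $(j+1)+j=\rho$ of $\Pi$, so its weight doubles.

Suppose that, at step~2 of some round, $H'$ has a ball $Y$ of radius $\Delta$ with more than $3m/4$ vertices. Components of $H-X$ have at most $m/2$ vertices. So with probability at least $\frac34\cdot\frac14$, both $u$ and $v$ lie in $Y$ and they do not lie in a common component of $H-X$. In that event the round is successful.

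The graph $H'$ only shrinks, so if such a ball exists at the end then one existed in every round. By a Chernoff bound, with high probability either no such ball exists at the end or at least $t/8$ rounds are successful. In the second case some member of $Z^*$ has weight at least $2^{t/(8k)}$. Since $(\ln 2)/8>1/20$, this exceeds $me^{t/(20k)}$ when $c$ is large, contradicting the bound on the total weight.
\end{proof}

To obtain subgraphs of small radius we use random ball carving, as in~\cite{Bartal}.

\begin{lemma}\label{lem:searches}
Let $1\le L\le 2n$, let $\rho$ be a positive odd integer, and let $\kappa=1+L/\rho$. In time $\Ot(\kappa^3n)$ we can construct a random family of pairs $(H,z)$, where $H$ is a connected induced subgraph of $G$ and $z$ is a vertex of $H$, with the following properties.
\begin{enumerate}
\item[(a)] Every vertex of $G$ belongs to $H$ for only $\Ot(\kappa^3)$ of the pairs.
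\item[(b)] Let $F$ be any fixed set of at most $L$ vertices inducing a connected subgraph. With high probability, there is a pair such that $H$ contains $F$ and $B_H(z,\rho)$ meets $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=\lceil\log_{4/3}n\rceil+1$ and $p=1/(2LD)$. To \emph{carve} a graph, repeatedly choose a remaining vertex and grow a ball around it in the remaining graph, stopping with probability $p$ before each new layer. Remove each finished ball as a \emph{piece}. With high probability every piece has radius at most $\Delta$, for a suitable $\Delta=O(p^{-1}\log n)=O(L\log^2 n)$.

Suppose that the graph being carved contains $F$. At the moment when a growing ball first reaches $F$, none of $F$ has been removed. With probability at least $1-pL$ the ball grows for $L$ more layers and then contains all of $F$. So a carving splits $F$ with probability at most $1/(2D)$.

Carve $G$, and apply Lemma~\ref{lem:find} to each piece $H$, with $k=O(\kappa\log^2 n)$. Output $(H,z)$ for every $z\in Z$, and recurse on $H'$. Every piece carved from $H'$ is contained in a ball of radius $\Delta$ in $H'$. So with high probability the sizes of the pieces fall by a factor of $3/4$ at each level, and there are at most $D$ levels. We abandon the run if the radius bound or the depth bound is exceeded. Pieces on the same level are disjoint, which gives (a) and the time bound.

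With probability at least $1/3$, the run is not abandoned and no carving splits $F$. In that case let $H$ be the last piece that contains $F$. Then $F$ is not contained in $H'$, so it meets $B_H(z,\rho)$ for some $z\in Z$. Taking the union of $O(\log n)$ independent runs gives (b).
\end{proof}

\section{Shortest Cycles}

The searches of Lemma~\ref{lem:searches} start near a cycle and not necessarily on it, so on their own they give only approximate lengths. For a shortest cycle we can remove the error. Most of such a cycle lies in one search tree and the remainder lies in another, and pairs of tree paths can be optimized exactly. We first dispose of cycles of bounded length, using known results.

\begin{lemma}\label{lem:bounded}
If $G$ has girth at most $30$, we can find a shortest cycle in time $\Ot(n)$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:triangle} handles triangles, and Chan~\cite{Chan} finds a 4-cycle in time $\Ot(n)$. If there is neither, every biclique of Lemma~\ref{lem:cover} has a side of size one, and we can list all edges of $G$ in time $\Ot(n)$.

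Fox and Pach~\cite{FPsep} proved that intersection graphs of curves with no 4-cycle have linearly many edges, and that intersection graphs of curves with $e$ edges have balanced separators of size $O(e^{3/4}\sqrt{\log e})$. So the subgraphs of the graphs under consideration form a subgraph-closed class with strongly sublinear separators. Every such class has bounded expansion~\cite{DN}. In a class of bounded expansion, the presence of a fixed subgraph can be tested in linear time~\cite{NO}.

We test for cycles of lengths $5,\dots,30$ in turn. When a test succeeds, $O(\log n)$ further tests on induced subgraphs locate the vertices of a cycle by binary search.
\end{proof}

For each power of two $L\le2n$, apply Lemma~\ref{lem:searches} with $\rho=2\lfloor L/128\rfloor+1$, so that $\kappa=O(1)$. For each resulting pair $(H,z)$, compute a breadth first search tree of $H$ rooted at $z$. Let $\mathcal T$ be the family of all these trees. Every vertex belongs to $\Ot(1)$ of them.

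\begin{lemma}\label{lem:twotrees}
Let $C$ be a shortest cycle of $G$, and suppose that its length $g$ exceeds $30$. With high probability, $C$ can be split at two vertices into two paths, each of which is a path in some tree of $\mathcal T$.
\end{lemma}

\begin{proof}
If both ends of an edge of $H$ have depth at most $d$ in the search tree of $H$, and $2d+1<g$, then that edge belongs to the tree. Otherwise it would close a cycle shorter than $g$.

Take $L$ with $g\le L<2g$, so that $\rho\le g/32+1$. With high probability, Lemma~\ref{lem:searches}(b) holds simultaneously for $C$ and for all of its $O(g^2)$ subpaths. So some $H$ contains $C$, with a vertex $w$ of $C$ at depth at most $\rho$.

Let $P$ be the subpath of $C$ that extends $\lceil3g/8\rceil$ edges from $w$ in each direction. Its vertices have depth at most $d=\rho+\lceil3g/8\rceil$, and $2d+1\le13g/16+5<g$. Hence $P$ lies in the tree.

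The rest of $C$ is a path $P'$ with at least one and at most $g/4$ edges. It is contained in the graph of another pair, where its vertices have depth at most $d'=\rho+g/4$. Since $2d'+1\le9g/16+3<g$, the path $P'$ lies in the tree of that pair.
\end{proof}

\begin{theorem}\label{thm:girth}
Given $n$ line segments in the plane, we can find a shortest cycle of their intersection graph, or determine that it has no cycle, in time $\Ot(n)$. The answer is correct with high probability.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:bounded} we may assume that there is no cycle of length at most $30$. Decompose each tree $T\in\mathcal T$ recursively at centroids, as in distance labelings of trees~\cite{Peleg}. A \emph{hub} of a vertex $x$ is a pair $(T,h)$ in which $h$ is the centroid of a subtree of this decomposition that contains $x$. Every vertex has $\Ot(1)$ hubs. Every path in $T$ contains a vertex $h$ such that $(T,h)$ is a hub of both ends of the path. With each hub of $x$ we store the length and the two end edges of the tree path from $x$ to $h$.

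For every vertex $x$ and every ordered pair $(T,h),(T',h')$ of its hubs, consider the walk that goes from $h$ to $x$ in $T$ and then from $x$ to $h'$ in $T'$. Discard this walk if it backtracks at $x$, that is, if it leaves $x$ by the edge on which it arrived. Otherwise record $h$, $h'$, its length, and its first edge. The first edge of an empty walk is recorded as a special symbol. There are $\Ot(n)$ records.

Group the records by $(h,h')$. In each group, take a shortest walk, together with a shortest walk whose first edge is different, if one exists. Among the pairs so obtained, choose one of minimum total length.

Two different non-backtracking walks with the same ends cannot both lie in a forest. So the union of the chosen walks contains a cycle, whose length is at most their total length. We report this cycle. If there is no pair, we report that $G$ has no cycle.

It remains to show that some pair has total length $g$, the girth. Let $P$ in $T$ and $P'$ in $T'$ be the paths given by Lemma~\ref{lem:twotrees}, and let $x$ and $y$ be their ends. Choose $h\in P$ and $h'\in P'$ so that $(T,h)$ and $(T',h')$ are hubs of both $x$ and $y$. Consider the two walks that $x$ and $y$ form from these hubs. If $h\ne h'$, they are the two arcs of $C$ from $h$ to $h'$. If $h=h'$, one is empty and the other goes once around $C$. In both cases neither walk backtracks, their first edges differ, and their lengths add to $g$.
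\end{proof}

\section{Short Odd Cycles}

We now combine these results into a bipartiteness test with a short witness.

\begin{theorem}\label{thm:main}
Given $n$ line segments in the plane and $0<\eps\le1$, we can return either a two-coloring of their intersection graph, in time $O(n\log n)$, or an odd cycle, in time $\Ot(n/\eps^3)$. If the odd girth is $\ell$, then with high probability the cycle has length at most $(1+\eps)\ell+2$, and has length exactly $\ell$ if there is no shorter even cycle. If $\ell=3$, a triangle is always returned.
\end{theorem}

\begin{proof}
Run Eppstein's algorithm~\cite{Epp}, and stop if it produces a two-coloring. Otherwise keep its odd cycle as a candidate. If Theorem~\ref{thm:triangle} finds a triangle, return it. If the cycle found by Theorem~\ref{thm:girth} is odd, keep it as another candidate. With high probability this candidate has length $\ell$ whenever there is no shorter even cycle.

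For each power of two $L\le2n$, apply Lemma~\ref{lem:searches} with $\rho=2\lfloor\eps L/8\rfloor+1$, so that $\kappa=O(1/\eps)$. For each pair $(H,z)$, find a shortest odd closed walk through $z$ in $H$, if there is one. This is done by a breadth first search between the two copies of $z$ in the bipartite double cover of $H$. An odd closed walk contains an odd cycle that is no longer than the walk, and we extract such a cycle as a further candidate. Return the shortest candidate. By Lemmas~\ref{lem:ops}(b) and~\ref{lem:searches}(a), the total time is $\Ot(n/\eps^3)$.

Let $C$ be a shortest odd cycle, and take $L$ with $\ell\le L<2\ell$. With high probability there is a pair $(H,z)$ such that $H$ contains $C$ and $z$ is within distance $\rho$ of $C$ in $H$. Walking from $z$ to $C$, around $C$, and back to $z$ gives an odd closed walk of length at most
\[
\ell+2\rho\;\le\;\ell+\eps L/2+2\;<\;(1+\eps)\ell+2. \qedhere
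\]
\end{proof}

In particular, if $\ell$ is at most polylogarithmic in $n$, we can choose $\eps\le1/\ell$ and obtain in time $\Ot(n)$ an odd cycle of length $\ell$ or $\ell+2$.

\section{Conclusions}

We have shown that a nearly shortest witness of non-bipartiteness costs only a polylogarithmic factor more than an arbitrary one. We have also shown that triangles and shortest cycles in segment intersection graphs can be found in near-linear time.

Several questions remain. Can the exact odd girth be computed in near-linear time when shorter even cycles are present? We do not know how to do this even when the odd girth is five. Can three pairwise crossing segments be detected in $O(n\log n)$ time, matching the bound for bipartiteness? Can the girth algorithm be made deterministic? Finally, do these results extend to simple polygons with many sides? There a single object may belong to many bicliques, and our method for common neighbor queries no longer applies.

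\end{document}
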